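\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Strong asymptotics for Jacobi polynomials with\\ arbitrary complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-term asymptotic formula for $P_n^{(\alpha,\beta)}(z)$ that holds for all complex $\alpha$ and $\beta$. Its error is at most an absolute constant divided by the radius of the largest flat disk about $z$ in the metric of a quadratic differential. In particular, it is $O(1/n)$ away from two turning points, uniformly for $(\alpha/n,\beta/n)$ in any bounded subset of $\C^2$. As a consequence we determine the limit zero distribution whenever $\alpha_n/n\to A$ and $\beta_n/n\to B$, for all $A,B\in\C$, and give a necessary and sufficient condition for it to exist. The zeros fill a single arc unless one of $-A$, $-B$, $A+B+2$ lies in $(0,1]$. Each of these numbers that does so produces a loop, whose position is set by the distance of the parameters to the integers.
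\end{abstract}

\section{Introduction}

This paper concerns the Jacobi polynomials
\begin{equation}\label{jacobi}
P_n^{(\alpha,\beta)}(z)=2^{-n}\sum_{k=0}^n\binom{n+\alpha}{n-k}\binom{n+\beta}{k}(z-1)^k(z+1)^{n-k}
\end{equation}
with complex parameters that may grow with the degree. The case of main interest is that of sequences for which the limits
\begin{equation}\label{limits}
A=\lim_{n\to\infty}\frac{\alpha_n}{n},\qquad B=\lim_{n\to\infty}\frac{\beta_n}{n}
\end{equation}
exist. We obtain strong asymptotics and the limit distribution of the zeros with no restriction on $(A,B)\in\C^2$.

For real $A$ and $B$ the six lines
\begin{equation}\label{six}
A=0,\quad B=0,\quad A+B=-2,\qquad A=-1,\quad B=-1,\quad A+B=-1
\end{equation}
cut the parameter plane into regions, which fall into five cases \cite{MMO}. The case $A,B>0$ is classical. Kuijlaars and Mart\'{\i}nez-Finkelshtein \cite{KM} treated the triangle
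\begin{equation}\label{triangle}
A>-1,\qquad B>-1,\qquad A+B<-1
\end{equation}
by Riemann--Hilbert analysis. They found that the zeros fill three arcs, and that part of them move to another curve when $\alpha_n$, $\beta_n$ or $\alpha_n+\beta_n$ is exponentially close to an integer. Two further cases are treated in \cite{MO}; see also \cite{WZ}.

On the lines \eqref{six} a turning point collides with a singular point of the differential equation or with the other turning point. These transitions are left open in \cite{KM,MO}. Particular families on them have been studied in \cite{DD,DG,AB}, and recently in \cite{LMM}, where $\alpha_n=-\beta_n=n+\frac12$.

For complex parameters, the case $A\notin\mathbb R$, $B>0$ is settled in \cite{MMT}. Shapiro and Solynin \cite{SS} showed for $A+B\ne-1$ that a compactly supported limit of the zero counting measures, if it exists, lies on trajectories of a quadratic differential. Chouikhi and Thabet \cite{CT} found, for non-real $A$ and $B$, the short trajectory that should carry the zeros. The work closest to ours in method is that of Aoki, Takahashi and Tanda. They relate hypergeometric functions to Borel sums of WKB solutions under non-degeneracy assumptions \cite{ATT21}, and in this way they recover the formulas of \cite{KM} to all orders and extend them to complex parameters \cite{ATT19}.

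Our main result, Theorem~\ref{main}, gives only the leading order, but it needs no assumption on the parameters and its constants are absolute. It is therefore uniform across the lines \eqref{six}, at and near integer parameters, and for parameters that grow faster than $n$. This uniformity is what allows us to describe the zeros for every sequence \eqref{limits}, in Theorem~\ref{weak}.

Section 2 contains the statements. Section 3 proves a geometric lemma, Section 4 transforms the differential equation, and Section 5 proves the theorems.

The method is the Liouville--Green approximation with Olver's error bounds \cite[Ch.~6, 11]{Olver}. We control the error term by the Kraus--Nehari inequality for the Schwarzian derivative, an idea that appears in the work of Dumas on projective structures \cite{Dumas}. We then choose paths whose direction avoids all periods of the quadratic differential. These periods are computed by residues, as in \cite{MMT,CT,IK}.

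\section{Statement of results}

\subsection{Geometry of the problem}

Put $p_1=1$, $p_2=-1$, $p_3=\infty$ and
\begin{equation}\label{defM}
M_1=-\alpha,\qquad M_2=-\beta,\qquad M_3=2n+\alpha+\beta+1,
\end{equation}
so that $M_1+M_2+M_3=2n+1$. The definitions of this subsection apply to any non-zero triple $M\in\C^3$. Let
\begin{equation}\label{defphi}
q(z)=M_3^2(z^2-1)+2M_1^2(1+z)+2M_2^2(1-z),\qquad
\phi(z)=\int^z\frac{q(t)^{1/2}}{2(t^2-1)}\,dt .
\end{equation}
The \emph{turning points} $\zeta_\pm$ are the two zeros of $q$ on the sphere, a drop in degree counting as a zero at $\infty$. They coincide exactly when $M_1\pm M_2\pm M_3=0$ for some choice of signs. The point $p_j$ is a turning point if $M_j=0$, and otherwise we call it a \emph{pole}. Points other than $p_1,p_2,p_3,\zeta_\pm$ are \emph{regular}.

At a pole $p_j$, in the coordinate $t=z-p_j$ or $t=1/z$, one of the two branches of $d\phi$ satisfies
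\begin{equation}\label{phij}
d\phi_j=-\frac{M_j}{2}\,(1+O(t))\,\frac{dt}{t}.
\end{equation}
Thus $x=\exp(-2\phi_j/M_j)$ is a local coordinate at $p_j$. Unless stated otherwise, lengths and segments refer to the flat metric $|d\phi|$. In this metric a small disk $|x|\le r$ is a half-infinite cylinder of circumference $\pi|M_j|$, and the sphere without the poles is complete.

Let $d(z)$ be the distance from a regular point $z$ to $\{\zeta_\pm\}$. The inverse of $\phi$ is holomorphic, with regular values, in the disk of radius $d(z)$ about $\phi(z)$. Let $\rho(z)\le d(z)$ be the radius of the largest concentric disk in which it is also one-to-one.

A \emph{$\theta$-line} is a maximal curve of regular points on which $\Im(e^{-i\theta}\phi)$ is constant. The $\frac\pi2$-lines are called \emph{trajectories}. A $\theta$-line $\ell$ is \emph{canonical} if $|\theta|\le\pi/4$ and both of its ends tend to poles, possibly the same one. We then put
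\[
\eps(\ell)=\int_\ell\frac{|d\phi|}{d(z)^2}.
\]
An end of $\ell$ at $p_j$ is \emph{active} if $\Re(e^{-i\theta}M_j)>0$. We write $\chi_j=1$ in this case and $\chi_j=0$ otherwise. By \eqref{phij}, $\Re\phi_j$ tends to $+\infty$ at an active end and to $-\infty$ at an inactive one.

Call $\theta\in[-\pi/4,\pi/4]$ \emph{admissible} if
\begin{equation}\label{adm}
|\Re(e^{-i\theta}L)|\ge|L|/20\quad\text{for all } L=e_1M_1+e_2M_2+e_3M_3,\ \ e_j\in\{0,\pm1\}.
\end{equation}
Throughout, $K$ denotes an absolute constant, not always the same.

\begin{lemma}\label{geom}
Admissible angles exist, and every regular point lies on a canonical line. For admissible $\theta$ the following hold.
\begin{enumerate}
\item[\rm(a)] At most six $\theta$-lines end at a turning point. All the others are canonical and satisfy $\eps(\ell)\le 80/\min_\ell d$.
\item[\rm(b)] Every regular point $z$ is joined by a segment of length at most $\rho(z)/100$ to a canonical $\theta$-line $\ell$ with $\eps(\ell)\le K/\rho(z)$.
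\end{enumerate}
\end{lemma}

\subsection{Weak convergence of zeros}

In this subsection $A,B\in\C$, and all geometric notions refer to the limit of $M/n$, namely
\[
m=(m_1,m_2,m_3)=(-A,\,-B,\,A+B+2).
\]
Let
\[
J=\{j:\ m_j\in(0,1]\},\qquad H(y)=1+\int_0^1\log|t-y|\,dt .
\]
For a pole $p_j$ define
\begin{equation}\label{defv}
v_j(z)=\Re\Big(\phi_j(z)+\frac{m_1}{2}\log(z-1)+\frac{m_2}{2}\log(z+1)\Big)+\text{const}.
\end{equation}
The constant is fixed by $v_j(p_j)=H(m_j)$ for $j=1,2$, and by $v_3(z)=\log|z/2|+H(m_3)+o(1)$ as $z\to\infty$. On a canonical line with ends $p_j$ and $p_k$ we continue $v_j$ and $v_k$ from the respective ends. If $j=k$ these are two different branches.

Let $\Gamma$ be the closure of the set of regular points $z$ that lie on a canonical line with two active ends for which $v_j(z)=v_k(z)$. The proof shows that this condition does not depend on the line. Put
\[
d\mu=\frac1\pi\,|d\phi|\quad\text{on }\Gamma .
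\]
The components of $\overline\C\setminus\Gamma$ are called \emph{faces}.

\begin{theorem}\label{gamma}
For all $A,B\in\C$ the following hold.
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is connected and contains $\zeta_\pm$. It consists of at most three trajectories with both ends in $\{\zeta_\pm\}$, and $\mu$ is a probability measure.
\item[\rm(b)] For $j\in J$ the point $p_j$ lies in a face $D_j$ that contains no other $p_k$, and $\mu(\partial D_j)=m_j$. Every Jordan curve in $\Gamma$ is one of the boundaries $\partial D_j$.
\item[\rm(c)] If $J=\emptyset$, then $\Gamma$ is an arc from $\zeta_+$ to $\zeta_-$. It is the only trajectory joining these points in whose complement the branches $d\phi_j$ continue one another.
\item[\rm(d)] If $J=\{j\}$, then $\Gamma$ consists of the Jordan curve $\partial D_j$ and, when $m_j<1$, an arc of mass $1-m_j$ from $\zeta_+$ to $\zeta_-$.
\end{enumerate}
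\end{theorem}

For $j\in J$ let $g_j$ be the Green function of $D_j$ with pole at $p_j$. For $0\le s<\infty$ let $\omega_{j,s}$ be the harmonic measure of $\{m_jg_j>s\}$ at $p_j$, and let $\omega_{j,\infty}$ be the unit mass at $p_j$. We shall see that $m_j\omega_{j,0}$ is the restriction of $\mu$ to $\partial D_j$. For $0<s<\infty$, $m_j\omega_{j,s}$ is the measure $|d\phi|/\pi$ on a closed trajectory around $p_j$.

Now let $P_n=P_n^{(\alpha_n,\beta_n)}$, and let $M_{j,n}$ be given by \eqref{defM}. Put
\[
\delta_{j,n}=\min\big\{1,\dist(M_{j,n},\{1,\dots,n\})\big\},\qquad
s_{j,n}=\frac1n\log\frac{\max_k\delta_{k,n}}{\delta_{j,n}}\in[0,\infty].
\]
By \eqref{jacobi} and \eqref{defC} below, $P_n\equiv0$ exactly when all three $\delta_{j,n}$ vanish. Let $\nu_n$ be the normalized zero counting measure of $P_n$ on the sphere, with $n-\deg P_n$ zeros placed at $\infty$.

\begin{theorem}\label{weak}
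Assume \eqref{limits} with $A,B\in\C$, and $P_n\not\equiv0$. Then $(\nu_n)$ converges weak$^*$ if and only if $s_j=\lim s_{j,n}\in[0,\infty]$ exists for every $j\in J$. The limit is
\begin{equation}\label{nu}
\nu=\mu+\sum_{j\in J}m_j\,(\omega_{j,s_j}-\omega_{j,0}),
\end{equation}
and the zeros accumulate only on $\supp\nu\cup\{\zeta_\pm\}$. In particular, $\nu_n\to\mu$ with no further condition when $J=\emptyset$.
\end{theorem}

\begin{remark}
In the triangle \eqref{triangle} we have $J=\{1,2,3\}$. Then $\Gamma$ is the three-arc contour of \cite{KM}, and \eqref{nu} combines the four cases of the zero distribution found there. For $A=-1$ and $B>0$, the transition discussed in \cite{MMO,MO}, we have $J=\{1\}$ and $2\phi=\pm\big(\log(z-1)+B\log(z+1)\big)$. So $\Gamma$ is the loop around $1$ of the lemniscate
\[
|z-1|\,|z+1|^B=2^{B+1}B^B(B+1)^{-B-1}.
\]
\end{remark}

\subsection{Strong asymptotics away from $\zeta_\pm$}

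We return to fixed $n\ge1$ and the triple \eqref{defM}. Let $C_1$ and $C_2$ be the values of $P_n^{(\alpha,\beta)}$ at $1$ and $-1$, and let $C_3$ be the coefficient of $z^n$. Then
\begin{equation}\label{defC}
C_j=\frac{c_j^n}{n!}\prod_{k=1}^n(k-M_j),\qquad (c_1,c_2,c_3)=(1,-1,-\tfrac12).
\end{equation}
Put
\[
G(z)=(1-z)^{M_1/2}(1+z)^{M_2/2}\,q(z)^{-1/4}.
\]
For a pole $p_j$, the function $Ge^{\phi_j}$ is single-valued near $p_j$ by \eqref{phij}. Let $F_j$ be its constant multiple with $F_j(p_j)=1$ for $j=1,2$, and with $F_3(z)\sim z^n$ as $z\to\infty$. The $F_j$ are elementary functions.

\begin{theorem}\label{main}
Let $n\ge1$ and $\alpha,\beta\in\C$.
\begin{enumerate}
\item[\rm(a)] Let $\ell$ be a canonical line with ends $p_j$ and $p_k$ and with $\eps(\ell)\le1/100$. Let $z$ be joined to a point $z_0\in\ell$ by a segment of length at most $d(z_0)/4$. Continue $F_j$ and $F_k$ from the respective ends along $\ell$ and this segment. Then
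\begin{equation}\label{twoterm}
P_n^{(\alpha,\beta)}(z)=\chi_jC_jF_j(z)\,(1+\eta_1)+\chi_kC_kF_k(z)\,(1+\eta_2),
\end{equation}
where $|\eta_1|,|\eta_2|\le30\,\eps(\ell)$.
\item[\rm(b)] For every admissible $\theta$ and every regular $z$ with $\rho(z)\ge K$, formula \eqref{twoterm} holds for the line of Lemma~\ref{geom}(b), with
\[
|\eta_1|,|\eta_2|\le K/\rho(z).
\]
\item[\rm(c)] In particular $\eta_1,\eta_2=O(1/n)$, uniformly for $(\alpha/n,\beta/n)$ in a bounded subset of $\C^2$ and for regular $z$ whose chordal distance to $\zeta_\pm$ is bounded below.
\end{enumerate}
\end{theorem}

\begin{remark}
For real parameters $\theta=0$ is admissible. In the triangle \eqref{triangle} all ends are active, and the canonical lines fill three strips. These correspond to the pairs of domains I--II, III--IV and V--VI of \cite{KM}. The quotients of sines in \cite{KM} come from $C_j/C_3$ through the reflection formula for the gamma function. Since \eqref{twoterm} has a separate relative error for each term, it remains accurate however small a coefficient $C_j$ is.
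\end{remark}

Away from the zeros one term suffices.

\begin{corollary}\label{outer}
In Theorem~\ref{weak} assume $s_j=0$ for all $j\in J$. Let $p_k$ be a pole for the triple $m$. Then $P_n=C_kF_k\,(1+O(1/n))$ uniformly on compact subsets of the face containing $p_k$. If $J=\emptyset$, this face is all of $\overline\C\setminus\Gamma$.
\end{corollary}

\subsection{Strong asymptotics near $\zeta_\pm$}

Let $\zeta$ be a simple zero of $q$ different from $p_1,p_2,p_3$. With the normalization $\phi(\zeta)=0$, the function $f=(3\phi/2)^{2/3}$ is a local coordinate at $\zeta$. Let $\varrho$ be the largest number such that, for $|\phi|<\varrho$, the inverse of $f$ is holomorphic, one-to-one, and takes only regular values apart from $\zeta$.

Fix an admissible $\theta$. The three $\theta$-lines from $\zeta$ cut this neighborhood into three sectors. Choose any one of them, and a branch of $\phi$ with $\theta\le\arg\phi\le\theta+\pi$ in it. The point where $\phi=ie^{i\theta}\varrho/20$ has $\rho=\varrho/20$. Let $\ell$ be the line that Lemma~\ref{geom}(b) gives for this point. Let $p_j$ be its end with $\Re\phi\to+\infty$, and $p_k$ the other end. Put
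\[
\A(t)=2\sqrt\pi\,(3t/2)^{1/6}\,e^{t}\Ai\big((3t/2)^{2/3}\big).
\]

\begin{theorem}\label{airy}
If $\varrho\ge K$, then in the closed sector, for $|\phi|\le\varrho/10$,
\[
P_n^{(\alpha,\beta)}=\chi_jC_jF_j\,\A(e^{-\pi i}\phi)\,(1+\eta_1)+\chi_kC_kF_k\,\A(\phi)\,(1+\eta_2),
\]
with $|\eta_1|,|\eta_2|\le K/\varrho$. At $\zeta$ the products are understood as limits.
\end{theorem}

\begin{remark}
Since $\A(t)=1-5/(72t)+O(t^{-2})$, and $\rho(z)=|\phi(z)|$ in this sector, the order $1/\rho(z)$ in Theorem~\ref{main} cannot be improved.

If $(\alpha/n,\beta/n)$ stays in a compact subset of $\C^2$ that avoids \eqref{six}, the points $p_j,\zeta_\pm$ stay apart, so $\varrho\ge cn$ with $c>0$. Theorems~\ref{main} and~\ref{airy} then cover the whole plane with error $O(1/n)$. For parameters on or near the lines \eqref{six}, we give no formula in the shrinking zone around a degenerate turning point where $\rho$ is bounded. Other special functions are needed there; see \cite{LMM} for an example.
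\end{remark}

\section{Proof of Lemma \ref{geom}}

Up to sign there are at most $13$ non-zero numbers $L$ in \eqref{adm}. Each excludes a set of angles of measure at most $2\arcsin(1/20)$, and $26\arcsin(1/20)<\pi/2$. So the admissible angles form a set of positive measure. Fix one of them.

Let $\sigma$ be a segment whose ends are turning points and whose other points are regular. It is part of a line, so it does not cross itself. If its ends are distinct, then $q^{1/2}$ is single-valued off $\sigma$, and the residue theorem gives $\int_\sigma d\phi=\pi iL/2$ for one of the numbers $L$. If its ends coincide, one of the two domains bounded by $\sigma$ contains no zero of $q$, and the residue theorem in that domain gives $\int_\sigma d\phi=\pi iL$. In both cases $L\ne0$, because $\sigma$ is straight. By \eqref{adm},
\begin{equation}\label{angle}
\text{the sine of the angle between $\sigma$ and the $\theta$-lines is at least }1/20 .
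\end{equation}
In particular, no $\theta$-line has both ends at turning points.

We apply the structure theorem for quadratic differentials \cite[Thm.~3.5]{Jenkins}, \cite[\S11]{Strebel} to $e^{-2i\theta}d\phi^2$. This differential has a double pole, no pole of higher order, and no horizontal trajectory joining finite critical points. The theorem then says that the $\theta$-lines from the turning points, which we call separatrices, tend to poles. They cut the sphere into finitely many flat strips, each swept out by $\theta$-lines from a pole to a pole and each with a turning point on both sides. The theorem does not apply when $q$ has a double zero at some $p_j$. But then the surface is a cylinder with one marked point, and the conclusion is clear.

There are at most six separatrices. By \eqref{angle}, each side of a strip carries exactly one turning point. The integral of $d\phi$ from a given regular point to a turning point takes only countably many values. Hence that point lies on a canonical line for all but countably many admissible $\theta$.

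In each strip, join the two turning points by a segment $\sigma$. Let $\Lambda(z)$ be the distance from $z$ to $\sigma$, measured along the $\theta$-line through $z$. On a separatrix, the limit of $\Lambda$ from either side is the distance along the separatrix to its turning point. So $\Lambda$ is continuous off the poles and vanishes at $\zeta_\pm$. By \eqref{angle} it is $20$-Lipschitz, and therefore $d\ge\Lambda/20$. On a line $\ell$ inside a strip, $\Lambda=|t|$ for a suitable arclength parameter $t$. With $b=\min_\ell d$ we get
\[
\eps(\ell)\le\int_{\mathbb R}\frac{dt}{\max(b,|t|/20)^2}=\frac{80}{b}.
\]
This proves (a).

For (b), write $\rho=\rho(z)$. Let $I$ be the segment of length $\rho/50$ centered at $z$ and perpendicular to the $\theta$-lines. On $I$ the function $\Lambda$ varies by at most $2\rho/5$. Suppose a separatrix met $I$ at two points. They would lie on disjoint chords of the embedded disk of radius $\rho$ about $z$, so the values of $\Lambda$ at them would differ by more than $\rho$. Hence each separatrix meets $I$ at most once, and some open subsegment of length $\rho/350$ lies inside a strip. The $\theta$-line through its midpoint stays at distance at least $\rho/700$ from the sides of the strip. Now apply (a). \qed

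\section{A differential equation for Jacobi polynomials}

\subsection{The Liouville transformation}

Let $\tau$ be the multivalued inverse of the universal covering of $\C\setminus\{\pm1\}$ by the upper half-plane. Its Schwarzian derivative is classically known to be
\[
\{\tau,z\}=\frac{z^2+3}{2(z^2-1)^2}.
\]
By \cite[(4.24.1)]{Szego}, the function $y=(1-z)^{(\alpha+1)/2}(1+z)^{(\beta+1)/2}P_n^{(\alpha,\beta)}$ satisfies
\[
y''=\frac14\left(\frac{M_1^2-1}{(z-1)^2}+\frac{M_2^2-1}{(z+1)^2}+\frac{M_3^2-M_1^2-M_2^2+1}{z^2-1}\right)y
=\Big(\phi'^2-\frac12\{\tau,z\}\Big)y .
\]
The function $W=P_n^{(\alpha,\beta)}/G$ is a constant multiple of $(\phi')^{1/2}y$. The Liouville transformation and the chain rule for the Schwarzian give
\begin{equation}\label{ode}
\frac{d^2W}{d\phi^2}=(1+\psi)W,\qquad \psi=-\frac12\{\tau,\phi\}.
\end{equation}

\subsection{The error term}

We use two classical facts.
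\begin{enumerate}
\item[(i)] If $\varphi$ is univalent in $|t|<r$, then $|\{\varphi,t\}|\le6/r^2$ at $t=0$ (Kraus, Nehari \cite{Nehari}).
\item[(ii)] For a holomorphic quadratic differential in a simply connected domain, two points are joined by at most one geodesic \cite[Thm.~14.2.1]{Strebel}. We apply this to the lift of $d\phi^2$ to the upper half-plane. It follows that two geodesics in $\C\setminus\{\pm1\}$ that are homotopic with fixed ends coincide.
\end{enumerate}

\begin{lemma}\label{psi}
At every regular point, $|\psi(z)|\le3/d(z)^2$.
\end{lemma}

\begin{proof}
In the disk of radius $d(z)$ about $\phi(z)$, $\tau$ is a holomorphic function of $\phi$. Suppose it took the same value at two points. The segment between them would map to a geodesic loop in the half-plane, and the two halves of this loop would contradict (ii). So $\tau$ is univalent in the disk, and (i) applies.
\end{proof}

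\subsection{Recessive solutions}

\begin{lemma}\label{LG}
Consider a piecewise straight path of regular points along which $\Re\phi$ increases from $-\infty$ to $+\infty$. Suppose that $V=\int|\psi|\,|d\phi|$, taken along the path, is finite. Then \eqref{ode} has solutions $W_\pm=e^{\pm\phi}u_\pm$ such that on the path
\[
|u_\pm-1|\le e^V-1,\qquad |du_\pm/d\phi|\le e^V-1 .
\]
The functions $u_\pm$ have limits at both ends.
\end{lemma}

\begin{proof}
This is the standard estimate of \cite[Ch.~6, \S11]{Olver}. Solve
\[
u_+(\phi)=1+\frac12\int_{-\infty}^{\phi}\big(1-e^{2(t-\phi)}\big)\psi(t)\,u_+(t)\,dt
\]
by iteration. Since $|e^{2(t-\phi)}|\le1$, the $k$th term is at most $V^k/k!$. Differentiation gives the equation and the bound on the derivative. The limits exist by dominated convergence. For $u_-$, reverse the path and replace $\phi$ by $-\phi$.
\end{proof}

\section{Asymptotics: proofs of the theorems}

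\subsection{Proof of Theorem \ref{main}}

(a) Choose the branch of $\phi$ so that $\Re\phi\to+\infty$ at the end $p_j$. Put $d_0=d(z_0)$. Replace the part of $\ell$ between $\phi(z_0)\mp e^{i\theta}d_0/2$ by the two segments joining these points to $\phi(z)$. The segments make an angle of at most $\pi/6$ with $e^{i\theta}$, so $\Re\phi$ increases along the new path. Each has length at most $3d_0/4$, and $d\ge d_0/2$ on them. So they contribute at most $6/d_0$ to $\int d^{-2}|d\phi|$. Also
\[
\eps(\ell)\ge\int_{\mathbb R}(d_0+|t|)^{-2}dt=2/d_0 .
\]
By Lemma~\ref{psi}, Lemma~\ref{LG} applies with $V\le12\,\eps(\ell)\le0.12$.

At the end $p_j$ we have $W_+\to\infty$ and $W_-\to0$. The two solutions are therefore independent, and we can write $W=b_+W_++b_-W_-$. At this end,
\[
We^{-\phi}\to b_+u_+(+\infty).
\]
We compute the same limit from the fact that $P_n^{(\alpha,\beta)}/F_j\to C_j$ at $p_j$. If the end is active, then $Ge^{\phi}=\kappa F_j$ for a constant $\kappa\ne0$, and $We^{-\phi}\to C_j/\kappa$. If it is inactive, then $Ge^{-\phi}=\kappa F_j$, and $We^{-\phi}=O(e^{-2\phi})\to0$. In both cases
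\[
G\,b_+W_+=\chi_jC_jF_j\,\frac{u_+}{u_+(+\infty)} .
\]
The other end is treated in the same way, and we obtain the exact formula
\begin{equation}\label{exact}
P_n^{(\alpha,\beta)}=\chi_jC_jF_j\,\frac{u_+}{u_+(+\infty)}+\chi_kC_kF_k\,\frac{u_-}{u_-(-\infty)} .
\end{equation}
Each quotient differs from $1$ by at most $2(e^V-1)/(2-e^V)\le30\,\eps(\ell)$.

(b) The point $z_0$ given by Lemma~\ref{geom}(b) has $d(z_0)\ge0.99\,\rho(z)$, so (a) applies.

(c) The triple $M/n$ stays in a compact set that does not contain $0$. Let $r$ be the chordal distance from $z$ to $\{p_1,p_2,p_3,\zeta_\pm\}$. Use the coordinate $z$ if $|z|\le1$, and $1/z$ otherwise. By \eqref{defphi}, the derivative of $\phi$ at $z$ has modulus at least $cn/r$, where $c>0$ depends only on the bounds in (c). In a disk of radius $r/K$ about $z$, the derivative differs from its central value by less than half of that value. So $\phi$ is univalent in this disk, and $\rho(z)\ge cn/K$. \qed

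\subsection{Proof of Theorem \ref{airy}}

We have $\eps(\ell)\le K/\varrho$. The identity \eqref{exact}, with $u_\pm$ constructed on $\ell$, continues analytically into the sector. It thus suffices to prove that $u_-/\A(\phi)=1+O(1/\varrho)$. The proof for $u_+/\A(e^{-\pi i}\phi)$ is symmetric. All implied constants below are absolute.

The function $\tau$ is univalent in the disk $|f|<(3\varrho/2)^{2/3}$. By (i) and the chain rule,
\[
\widetilde\psi:=\psi+\frac{5}{36\phi^2}=-\frac{\{\tau,f\}}{2f}=O\big(\varrho^{-4/3}|\phi|^{-2/3}\big),\qquad|\phi|\le0.9\,\varrho .
\]
The function $Z=e^{-\phi}\A(\phi)$ solves \eqref{ode} with $\psi$ replaced by $-5/(36\phi^2)$. The zeros of $\Ai$ are negative, so $|\A(t)|\asymp\min(1,|t|^{1/6})$ for $|\arg t|\le5\pi/4$.

Put $v=u_-/\A=W_-/Z$. Then $(Z^2v')'=\widetilde\psi Z^2v$. Let $\phi_*$ be the point of $\ell$ in the sector with $\Re(e^{-i\theta}\phi_*)=\varrho/2$. By Lemma~\ref{LG} and the expansion of $\A$, we have $v(\phi_*)=1+O(1/\varrho)$ and $v'(\phi_*)=O(1/\varrho)$. Integrating along the segment from $\phi_*$ to $\phi$ gives
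\[
v(\phi)=v(\phi_*)+v'(\phi_*)\,N(\phi_*,\phi)+\int_{\phi_*}^{\phi}N(t,\phi)\,\widetilde\psi(t)\,v(t)\,dt,
\]
where $N(t,\phi)=Z(t)^2\int_t^\phi Z(\xi)^{-2}d\xi$.

For $|\phi|\le\varrho/10$ the segment lies in the sector and makes an angle of at most $5\pi/12$ with the negative real direction. Hence
\[
|N(t,\phi)|\le K\int_t^\phi e^{-|\xi-t|/2}\max(1,|\xi|^{-1/3})\,|d\xi|\le K .
\]
Moreover $\int|\widetilde\psi|\,|dt|=O(1/\varrho)$ on the segment. Gronwall's inequality gives $v=1+O(1/\varrho)$. \qed

\subsection{Limit potentials}

From now on the geometric notions refer to the triple $m$. At $\infty$, statements about a potential $u$ are to be read for $u-\log|z|$ in the coordinate $1/z$.

Canonical lines are stable under perturbation. Let $\ell$ be a canonical $\theta$-line through $z_0$. It consists of a compact arc of regular points and two rays running down the cylinders at its ends, along which $d$ grows linearly. The cylinder coordinates $x$ depend continuously on the triple. So for every triple $m'$ close to $m$, the $\theta$-line through $z_0$ is canonical. It has the same ends and the same $\chi_j,\chi_k$, and its $\eps$ is bounded. The functions $v_j,v_k$ near $z_0$ depend continuously on $(A,B)$.

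Take $m'=M/n$, and note that multiplying a triple by $n$ divides $\eps$ by $n$. It follows that, under \eqref{limits}, formula \eqref{twoterm} holds with errors $O(1/n)$ in a fixed disk about $z_0$. In this disk,
\begin{equation}\label{root}
\frac1n\log|C_jF_j|=v_j+\frac1n\log\delta_{j,n}+o(1)
\end{equation}
uniformly. To see this, remove from \eqref{defC} the factor $k-M_j$ of smallest modulus. Among all the factors, the $i$th smallest has modulus at least $(i-1)/2$. So the remaining factors give a convergent Riemann sum for the integral in $H(m_j)$.

If both ends of $\ell$ are active, then $d\phi_k=-d\phi_j$ along $\ell$, and so
\begin{equation}\label{diff}
v_j-v_k=2\Re\phi_j+\text{const}.
\end{equation}
This function is strictly monotone on $\ell$ and tends to $+\infty$ at the end $p_j$.

\begin{lemma}\label{pot}
Assume \eqref{limits}, $P_n\not\equiv0$, and $s_{j,n}\to s_j$ for $j=1,2,3$, possibly along a subsequence. Put $u_n=\frac1n\log\big(|P_n|/\max_k\delta_{k,n}\big)$.
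\begin{enumerate}
\item[\rm(a)] Every canonical line has an active end $p_j$ with $s_j<\infty$.
\item[\rm(b)] $u_n$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\nu_n\to\nu=\frac1{2\pi}\Delta u$. Near any point of a canonical line,
\begin{equation}\label{max}
u=\max\{v_j-s_j:\ p_j\text{ an active end}\}.
\end{equation}
\item[\rm(c)] On the set of regular points, $\nu$ is the measure $|d\phi|/\pi$ on a union of whole trajectories of finite total length.
\item[\rm(d)] $u$ is continuous at $\zeta_\pm$. Near a pole $p_j$, either $u-v_j$ is constant, or $u-v_j-m_j\log|x|$ is constant. The first alternative holds if $s_j<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde u$ be the right side of \eqref{max} in a small disk about a point of a canonical line. We set $\tilde u=-\infty$ if there is no finite term. By \eqref{twoterm} and \eqref{root}, $\limsup u_n\le\tilde u$ uniformly in the disk. Also $u_n\to\tilde u$, except possibly on the curve where two finite terms are equal.

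If the disk has center $z_0$ and Euclidean radius $r$, the Bernstein--Walsh inequality gives
\[
u_n(z)\le\sup_{\rm disk}u_n+\log^+(|z-z_0|/r).
\]
So the $u_n$ are locally uniformly bounded above on the sphere. Some $s_j$ is zero, and for this $j$ the sequence $u_n(p_j)$ is bounded below. Hence $\tilde u\ne-\infty$, which is (a).

A sequence of subharmonic functions that is locally uniformly bounded above, and does not tend to $-\infty$ locally uniformly, has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$. Along it, $\limsup u_n\le u$ everywhere \cite[Thm.~4.1.9]{Hormander}. The convergence almost everywhere shown above identifies every such limit. This proves (b).

By \eqref{diff} and \eqref{max}, near a regular point $u$ is either harmonic or of the form $|\Re\phi-c|$ plus a harmonic function. So locally $\nu$ is zero, or is $|d\phi|/\pi$ on one arc of a trajectory. The intersection of $\supp\nu$ with a trajectory is thus both open and closed in it. Since $\nu$ has mass one, (c) follows.

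In a local coordinate $t$ at a turning point, $|\nabla u|=O(|t|^{-1/2})$, so $u$ is continuous there. A trajectory that enters the cylinder at a pole $p_j$ either has infinite length or is closed of length $\pi|m_j|$. By (c), $u$ is harmonic in a punctured neighborhood of $p_j$. There it is given by \eqref{defv} with $\phi_j$ or with $-\phi_j$, up to a constant. These are the two alternatives in (d). If $s_j<\infty$, then $u(p_j)\ge\limsup u_n(p_j)>-\infty$, which excludes the second.
\end{proof}

\subsection{Proof of Theorem \ref{gamma}}

Choose a sequence satisfying \eqref{limits} with $|\Im M_{j,n}|\ge1$ for all $j$. Then all $s_j$ are zero. Call the limit potential $U$. By Lemma~\ref{pot}, its measure has no atoms and equals $\mu$, and its support is $\Gamma$. In particular, $\mu$ is a probability measure and $\Gamma$ contains no pole. The trajectories in $\Gamma$ have finite length, so each is closed or has both ends at turning points. By \eqref{diff}, a canonical line meets $\Gamma$ at most once, and then transversally.

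\medskip\noindent
\emph{Step 1: Jordan curves.} Let $\gamma\subset\Gamma$ be a Jordan curve. One of its sides, $\Omega$, contains at most one of $p_1,p_2,p_3$. A canonical line through a regular point of $\gamma$ crosses $\gamma$ only once. It therefore has an end in $\Omega$, so $\Omega$ contains a pole $p_j$.

Suppose $\Gamma$ meets $\Omega$. A canonical line through a regular point of $\Gamma\cap\Omega$ cannot cross $\gamma$, so it lies in $\Omega$ and has both ends at $p_j$. Cut off its two ends at a small circle $|x|=r$, which is a closed geodesic. The remaining arc is homotopic in $\Omega\setminus\{p_j\}$ to a path running along this circle. This contradicts fact (ii) of Section~4.

So $\Omega$ is a face, and $U$ is harmonic in it. By Lemma~\ref{pot}(d), $\partial U$ provides a single-valued continuation of $d\phi_j$ to $\Omega$. By \eqref{diff}, $\Re\phi_j$ is locally constant on $\gamma$ and increases into $\Omega$. Thus $d\phi_j=-i|d\phi|$ on the positively oriented boundary of $\Omega$. The residue theorem and \eqref{phij} give $\mu(\gamma)=m_j$. In particular, $j\in J$.

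\medskip\noindent
\emph{Step 2: the case $J=\emptyset$.} By Step 1, $\Gamma$ contains no Jordan curve. So it is a single trajectory with ends $\zeta_+\neq\zeta_-$. By Lemma~\ref{pot}(d), the branches $d\phi_j$ continue one another in its complement.

A second trajectory with these properties would form a Jordan curve together with $\Gamma$. Each side of this curve contains a pole, since otherwise $\Re\phi$ would be harmonic there and constant on the boundary. The two resulting branches of $d\phi$ agree on one side and are opposite on the other. But they agree at every pole, a contradiction. This proves (c).

\medskip\noindent
\emph{Step 3: connectedness.} Any $(A,B)$ is a limit of pairs with $J=\emptyset$. Along a subsequence, the corresponding arcs converge in the Hausdorff metric of the sphere. The limit is a connected compact set $S$ containing $\zeta_\pm$.

Near a regular point, the stability of canonical lines shows that either the arcs are absent, or they are the level curves $v_j=v_k$ for the perturbed parameters. By \eqref{diff} these curves converge to the level curve for $(A,B)$. So $S$ and $\Gamma$ have the same regular points. Neither set has isolated points, and hence $S=\Gamma$.

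Being connected and containing $\zeta_\pm$, the set $\Gamma$ contains no closed trajectory. At most six ends of trajectories meet $\{\zeta_\pm\}$. This proves (a).

\medskip\noindent
\emph{Step 4: the faces $D_j$.} Let $j\in J$. Choose a sequence satisfying \eqref{limits} with $M_{j,n}\in\{1,\dots,n\}$ and $|\Im M_{k,n}|\ge1$ for $k\ne j$. Then $s_j=\infty$, and $s_k=0$ for $k\neq j$. Let $U_j$ be the limit potential, and put $w_j=U-U_j$.

Every end at $p_j$ is active, because $m_j>0$. By Lemma~\ref{pot}(a), a canonical line with an end at $p_j$ has its other end active and at a pole $p_k\ne p_j$. By \eqref{max},
\begin{equation}\label{w}
w_j=\begin{cases}\max(v_j-v_k,0)&\text{near such a line,}\\ 0&\text{near any other canonical line.}\end{cases}
\end{equation}
We now use Lemma~\ref{pot}(d). The function $w_j$ is continuous on $\overline\C\setminus\{p_j\}$. It is unbounded at $p_j$, so it equals $-m_j\log|x|+\text{const}$ there. It is constant near each of the other poles. That constant is zero, because by \eqref{diff} the gradient of $w_j$ does not vanish at regular points where $w_j>0$.

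Put $D_j=\{w_j>0\}$. By \eqref{w}, this open set contains no regular point of $\Gamma$, so it is disjoint from $\Gamma$. In particular it contains no turning point, and $D_j\setminus\{p_j\}$ consists of regular points. The boundary of $D_j$ lies in $\Gamma$, by \eqref{w} and because $\zeta_\pm\in\Gamma$. On $D_j\setminus\{p_j\}$ the function $w_j$ is harmonic, and it vanishes on $\partial D_j$.

By the maximum principle, $D_j$ is a single face and $w_j=m_jg_j$. By \eqref{w}, $\Delta w_j=\Delta U$ on $\partial D_j$. Hence the restriction of $\mu$ to $\partial D_j$ is $m_j\omega_{j,0}$. Together with Step 1, this proves (b).

Finally, let $J=\{j\}$. By \eqref{w}, $D_j$ lies on only one side of its regular boundary points, so it is not the only face. Thus $\Gamma$ contains a Jordan curve, and by (b) it contains exactly one, namely $\partial D_j$. The rest of $\Gamma$ has mass $1-m_j$. If it is not empty, it must be a single trajectory joining two distinct turning points. This proves (d). \qed

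\subsection{Proof of Theorem \ref{weak} and Corollary \ref{outer}}

Assume first that $s_{j,n}\to s_j$ for all three $j$, and let $u$ be as in Lemma~\ref{pot}.

We claim that if a canonical line joins different poles $p_j$ and $p_k$, then
\begin{equation}\label{min}
\min(s_j,s_k)=0 .
\end{equation}
Suppose not, and let $l$ be the third index. For large $n$ we have $\delta_{j,n}+\delta_{k,n}<\delta_{l,n}\le1$. Let $M'_j$ and $M'_k$ be the points of $\{1,\dots,n\}$ nearest to $M_{j,n}$ and $M_{k,n}$, and put $M'_l=2n+1-M'_j-M'_k$. Then $|M'_l-M_{l,n}|<\delta_{l,n}$, so $M'_l\notin\{1,\dots,n\}$. The triples $M'$ therefore define non-zero Jacobi polynomials with the same limits $A$, $B$ and with $s_j=s_k=\infty$. This contradicts Lemma~\ref{pot}(a).

Next we show that
\begin{equation}\label{ufinal}
u=U-\sum_{j\in J}\min(w_j,s_j).
\end{equation}
Let $z\notin\Gamma$ be regular. Take a canonical line through $z$, and let $p_j$ be the active end with $U(z)=v_j(z)$.

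If $j\notin J$, then $m_j\notin[0,1]$, because $p_j$ is a pole. So $\delta_{j,n}=1$ for large $n$, and $s_j=0$. By \eqref{max} and \eqref{w}, $u(z)=U(z)$ and every $w_i(z)$ is zero.

If $j\in J$, the other end is an active end at a pole $p_k\ne p_j$. Then $w_j(z)=v_j(z)-v_k(z)$, and $w_i(z)=0$ for $i\neq j$. By \eqref{max} and \eqref{min},
\[
u(z)=U(z)-\min\big(s_j,\,w_j(z)+s_k\big)=U(z)-\min\big(s_j,\,w_j(z)\big).
\]
This proves \eqref{ufinal} almost everywhere.

Since $\frac1{2\pi}\Delta\min(w_j,s)=m_j(\omega_{j,0}-\omega_{j,s})$, formula \eqref{nu} follows. The measure \eqref{nu} depends only on the $s_j$ with $j\in J$. Conversely, its restriction to $D_j$ determines $s_j$. Every subsequence has a further subsequence along which all three $s_{j,n}$ converge. This gives the criterion for convergence, and it allows us to keep assuming that all three converge.

Near a regular point outside $\supp\nu$, one term of \eqref{twoterm} dominates the other exponentially. There $P_n$ equals a non-zero constant times a branch of $Ge^{\phi}$ times $1+O(1/n)$, and the branch is the one selected by $\partial u$. So $P_n$ has no zeros near such a point for large $n$.

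Now let $p_k$ be a pole outside $\supp\nu$. By Lemma~\ref{pot}(d), the selected branch near $p_k$ is a multiple of $F_k$. Cover a small circle about $p_k$ by finitely many of the above neighborhoods, and compare the constants on the overlaps. This gives
\[
P_n/F_k=\kappa_n\,(1+O(1/n)),\qquad\kappa_n\ne0,
\]
on the circle. By the maximum principle the same holds inside it. So there are no zeros near $p_k$, which completes the proof of Theorem~\ref{weak}. Evaluating at $p_k$ also gives $\kappa_n=C_k(1+O(1/n))$.

In Corollary~\ref{outer} we have $\nu=\mu$. Each face is simply connected and contains no turning point, by Theorem~\ref{gamma}(a). For large $n$, the function $F_k$ therefore continues to any given compact subset of its face. By Lemma~\ref{pot}(d), near any other pole $p_l$ in the face this continuation is a multiple of $F_l$. Cover the compact set by a finite connected chain of the neighborhoods used above, starting at $p_k$, and compare the constants on the overlaps. This proves the corollary. \qed

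\begin{thebibliography}{99}

\bibitem{AB} A.~Abathun and R.~B{\o}gvad, Zeros of a certain class of Gauss hypergeometric polynomials, arXiv:1405.4178.

\bibitem{ATT19} T.~Aoki, T.~Takahashi and M.~Tanda, Exact WKB analysis and Jacobi polynomials, RIMS K\^oky\^uroku Bessatsu B75 (2019), 123--137.

\bibitem{ATT21} T.~Aoki, T.~Takahashi and M.~Tanda, The hypergeometric function, the confluent hypergeometric function and WKB solutions, J. Math. Soc. Japan 73 (2021), 1019--1062.

\bibitem{CT} M.~Chouikhi and F.~Thabet, On the existence of short trajectories of quadratic differentials related to generalized Jacobi polynomials with non real varying parameters, arXiv:1509.05873.

\bibitem{DD} K.~Driver and P.~Duren, Asymptotic zero distribution of hypergeometric polynomials, Numer. Algorithms 21 (1999), 147--156.

\bibitem{Dumas} D.~Dumas, Holonomy limits of complex projective structures, Adv. Math. 315 (2017), 427--473.

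\bibitem{DG} P.~Duren and B.~Guillou, Asymptotic properties of zeros of hypergeometric polynomials, J. Approx. Theory 111 (2001), 329--343.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{IK} K.~Iwaki and O.~Kidwai, Topological recursion and uncoupled BPS structures I: BPS spectrum and free energies, arXiv:2010.05596.

\bibitem{Jenkins} J.~A.~Jenkins, \emph{Univalent Functions and Conformal Mapping}, Springer, 1958.

\bibitem{KM} A.~B.~J.~Kuijlaars and A.~Mart\'{\i}nez-Finkelshtein, Strong asymptotics for Jacobi polynomials with varying nonstandard parameters, J. Anal. Math. 94 (2004), 195--234.

\bibitem{LMM} J.~Lopez Santander, K.~D.~T-R McLaughlin and V.~H.~Moll, Asymptotics and zeros of a special family of Jacobi polynomials, arXiv:2503.15735.

\bibitem{MMO} A.~Mart\'{\i}nez-Finkelshtein, P.~Mart\'{\i}nez-Gonz\'alez and R.~Orive, Zeros of Jacobi polynomials with varying non-classical parameters, in: \emph{Special Functions (Hong Kong, 1999)}, World Scientific, 2000, 98--113.

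\bibitem{MMT} A.~Mart\'{\i}nez-Finkelshtein, P.~Mart\'{\i}nez-Gonz\'alez and F.~Thabet, Trajectories of quadratic differentials for Jacobi polynomials with complex parameters, arXiv:1506.03434.

\bibitem{MO} A.~Mart\'{\i}nez-Finkelshtein and R.~Orive, Riemann--Hilbert analysis for Jacobi polynomials orthogonal on a single contour, J. Approx. Theory 134 (2005), 137--170.

\bibitem{Nehari} Z.~Nehari, The Schwarzian derivative and schlicht functions, Bull. Amer. Math. Soc. 55 (1949), 545--551.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{SS} B.~Shapiro and A.~Solynin, Root-counting measures of Jacobi polynomials and topological types and critical geodesics of related quadratic differentials, arXiv:1510.06003.

\bibitem{Strebel} K.~Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

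\bibitem{WZ} R.~Wong and W.~Zhang, Uniform asymptotics for Jacobi polynomials with varying large negative parameters---a Riemann--Hilbert approach, Trans. Amer. Math. Soc. 358 (2006), 2663--2694.

\end{thebibliography}
\end{document}
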